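\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\sL{\mathcal{L}}
\def\pv{\mathrm{p.v.}}
\def\Hg{(\mathbf{H}_\gamma)}

\begin{document}

\title[Dirichlet heat kernel estimates for rectilinear stable processes]
{A short proof of the Dirichlet heat kernel estimates for rectilinear stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the process in $\R^d$ whose coordinates are independent symmetric $\alpha$-stable processes. Chen, Hu and Zhao bounded the Dirichlet heat kernel of $X$ from above in every $C^{1,1}$ open set. Under a geometric condition they also obtained a matching lower bound and large time estimates. We give a short, self-contained proof of their theorem, with the same hypotheses and the same dependence of the constants. The proof applies Dynkin's formula to three test functions that do not depend on the open set.
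\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{S:1}

The Dirichlet heat kernel of a Markov process is the transition density of the process killed when it leaves an open set. For the isotropic stable process in a $C^{1,1}$ open set, Chen, Kim and Song \cite{CKS10} showed that, for bounded times, it is comparable to the free kernel multiplied by one boundary factor for each space variable. Such factorizations are now known for many processes with an absolutely continuous jump measure; see \cite{BGR10, BGR14, CKS14, GKK20}. Chen, Hu and Zhao \cite{CHZ} proved one for the rectilinear stable process, whose jump measure is singular. The aim of this paper is to give a simpler proof of their theorem.

Fix $d\ge 2$ and $\alpha\in(0,2)$. Let $Y$ be the L\'evy process on $\R$ with exponent $|\xi|^\alpha$. Its L\'evy measure is $\nu(ds)=\mathcal C_\alpha|s|^{-1-\alpha}ds$ for a constant $\mathcal C_\alpha>0$, and we write $\Delta^{\alpha/2}$ for its generator. By \cite[Theorem 2.1]{BG60} and scaling, the density $q(t,\cdot)$ of $Y_t-Y_0$ satisfies
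\begin{equation}\label{e:q}
 q(t,r)\asymp t^{-1/\alpha}\wedge \frac{t}{|r|^{1+\alpha}},\qquad t>0,\ r\in\R .
\end{equation}
The \emph{rectilinear $\alpha$-stable process} $X=(X^{(1)},\dots,X^{(d)})$ consists of $d$ independent copies of $Y$. With $e_1,\dots,e_d$ the standard basis, its generator and its transition density are
\[
 \sL f(x)=\sum_{i=1}^d \pv\int_\R\big(f(x+se_i)-f(x)\big)\,\nu(ds),
 \qquad
 p(t,x,y)=\prod_{i=1}^d q\big(t,x^{(i)}-y^{(i)}\big).
\]
For a non-empty open set $D\subset\R^d$, put
\[
 \delta_D(x):=\operatorname{dist}(x,D^c),\qquad
 \tau_D:=\inf\{t>0:X_t\notin D\},\qquad
 P^D_tf(x):=\E_x[f(X_t);\,t<\tau_D].
\]
Because $X$ is symmetric, $(P^D_t)$ is a strongly continuous semigroup of self-adjoint contractions on $L^2(D)$; see \cite[Chapter II]{Ber96}. Its generator is denoted by $\sL^D$.

Pointwise estimates require a good version of the kernel of $P^D_t$. The following statement is \cite[Theorem 1.1]{CHZ}, which we also reprove.

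\begin{thm}\label{T:kernel}
Let $D\subset\R^d$ be open and non-empty. There is a locally H\"older continuous function $p_D$ on $(0,\infty)\times D\times D$ such that $P^D_tf(x)=\int_Dp_D(t,x,y)f(y)\,dy$ for all $t>0$, all $x\in D$ and all Borel $f\ge0$.
\end{thm}

The main theorem involves two geometric notions. First, $D$ is \emph{$C^{1,1}$ with characteristics $(R,\Lambda)$} if each $\xi\in\partial D$ is the origin of orthonormal coordinates $(\tilde y,y^{(d)})$ in which
\[
 D\cap B(0,R)=\{y\in B(0,R):y^{(d)}>\phi(\tilde y)\},
\]
where $\phi(0)=0$, $\nabla\phi(0)=0$ and $\nabla\phi$ is $\Lambda$-Lipschitz. Such a set may be unbounded or disconnected. The second notion was introduced in \cite{CHZ}. Let $\gamma\in(0,1]$.

\begin{itemize}
\item[$\Hg$:] Whenever $x,y\in D$ and $\delta_D(x)\wedge\delta_D(y)\ge r>0$, the $d$ coordinates of $x$ can be replaced by those of $y$, one at a time and in a suitable order, so that the resulting points $x=z_0,z_1,\dots,z_d=y$ all satisfy $B(z_k,\gamma r)\subset D$.
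\end{itemize}

\begin{thm}[{\cite[Theorem 1.5]{CHZ}}]\label{T:main}
Let $D\subset\R^d$ be a $C^{1,1}$ open set with characteristics $(R,\Lambda)$, and let $T>0$.
\begin{enumerate}
\item[\rm(i)] There is $C_1=C_1(d,\alpha,R,\Lambda,T)>0$ such that, on $(0,T]\times D\times D$,
\[
 p_D(t,x,y)\le C_1\Big(1\wedge\frac{\delta_D(x)^{\alpha/2}}{\sqrt t}\Big)\Big(1\wedge\frac{\delta_D(y)^{\alpha/2}}{\sqrt t}\Big)p(t,x,y).
\]
\item[\rm(ii)] If $D$ satisfies $\Hg$, there is $C_2=C_2(d,\alpha,R,\Lambda,\gamma,T)>0$ such that, on $(0,T]\times D\times D$,
\[
 p_D(t,x,y)\ge C_2\Big(1\wedge\frac{\delta_D(x)^{\alpha/2}}{\sqrt t}\Big)\Big(1\wedge\frac{\delta_D(y)^{\alpha/2}}{\sqrt t}\Big)p(t,x,y).
\]
\item[\rm(iii)] If $D$ is bounded and satisfies $\Hg$, then the first eigenvalue $\lambda_1(D)$ of $-\sL^D$ lies in $[C_3^{-1},C_3]$ and, on $[T,\infty)\times D\times D$,
\[
 C_4^{-1}e^{-\lambda_1(D)t}\delta_D(x)^{\alpha/2}\delta_D(y)^{\alpha/2}\le p_D(t,x,y)\le C_4\,e^{-\lambda_1(D)t}\delta_D(x)^{\alpha/2}\delta_D(y)^{\alpha/2}.
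\]
Here $C_3=C_3(d,\alpha,R,\Lambda,\gamma,\operatorname{diam}D)$ and $C_4=C_4(d,\alpha,R,\Lambda,\gamma,T,\operatorname{diam}D)$.
\end{enumerate}
\end{thm}

The proof in \cite{CHZ} first estimates exit times and exit distributions for boxes along $\partial D$. It then converts these into kernel bounds by decomposing the paths with the L\'evy system. Both bounds need a case analysis according to which coordinates of $x-y$ are large. Kim and Wang \cite{KW} treat a wider class of anisotropic processes along the same lines.

We work with inequalities for the generator instead. Let $w$ be a smooth function comparable to $p(1,0,\cdot)$, and let $\Psi_z$ be a product bump function centred at $z$. Let $h_+$ and $h_-$ be barriers for the inside and the outside of the unit ball, vanishing to order $\alpha/2$ at the sphere. We show that, for large $\lambda$,
\begin{align}
 (\lambda-\sL)\big(h_-\,w(\cdot-y)\big)&\ge w(\cdot-y) &&\text{outside the closed unit ball},\label{e:A}\\
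 (\lambda+\sL)h_+&\ge0 &&\text{in the unit ball},\label{e:B}\\
 (\lambda+\sL)\Psi_z&\ge c\,w(z-z')\Psi_{z'} &&\text{if $z-z'$ lies on a coordinate axis}.\label{e:C}
\end{align}
Dynkin's formula applied to \eqref{e:A} gives the boundary decay and the off-diagonal decay of the upper bound together. For the lower bound we apply it once to \eqref{e:B} and $d+1$ times to \eqref{e:C}. Since \eqref{e:A} and \eqref{e:C} hold at all distances, no case analysis is needed. Neither exit distribution estimates nor the L\'evy system appear, and the smoothness of $D$ enters only through tangent balls. Apart from \eqref{e:q}, we use only textbook facts about symmetric L\'evy processes and self-adjoint operators. The irreducibility criterion and the examples of \cite{CHZ} are neither used nor reproved.

Several ingredients are borrowed. Barriers built from two powers of the distance to the boundary are used in \cite{BBC03, CKSV12, CHZ}, and radial ones like $h_\pm$ in Ros-Oton and Serra \cite{RS16}. For rectilinear operators in balls, see also Kulczycki and Ryznar \cite{KR26}. Weights that dominate their own fractional Laplacian appear in Bonforte and V\'azquez \cite{BV14}. The positivity of the generator of a bump outside its support is a standard tool for non-local Hopf lemmas, as in \cite{RS14}. The idea of changing one coordinate at a time under $\Hg$ is that of \cite{CHZ}. The use of scaling, symmetry and the first eigenfunction follows \cite{CKS10, CHZ}, the last in the spirit of \cite{DS84}. A different analytic route to Dirichlet heat kernel bounds, through parabolic boundary regularity, is taken by Svinger and Weidner \cite{SW25}. What we add is the use of \eqref{e:A} and \eqref{e:C} in place of the path decompositions.

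Section \ref{S:2} proves Theorem \ref{T:kernel}. Section \ref{S:3} establishes \eqref{e:A}--\eqref{e:C}, and Section \ref{S:4} deduces Theorem \ref{T:main}.

Throughout, $\beta:=\alpha/2$, $r_+:=r\vee0$ and $Q(z,r):=z+(-r,r)^d$. We write $f\lesssim g$ if $f\le cg$ for a constant $c\in(0,\infty)$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Constants depend only on $d$ and $\alpha$ unless further parameters are named.

\section{H\"older regularity of the Dirichlet heat kernel}\label{S:2}

The proof of Theorem \ref{T:kernel} in \cite{CHZ} relies on the regularity theorem of Bass and Chen \cite{BC10} for harmonic functions. We use instead a quantitative form of Chung's argument \cite{Chu86} for the strong Feller property.

\begin{proof}[Proof of Theorem \ref{T:kernel}]
For $x\in D$, the measure $\P_x(X_t\in\cdot\,,\ t<\tau_D)$ has a density $k_{t,x}\le p(t,x,\cdot)$. Thus, in $L^2(D)$, we have $\|k_{t,x}\|_2\lesssim t^{-d/(2\alpha)}$ and $P^D_tf(x)=\langle k_{t,x},f\rangle$. The Markov property and self-adjointness give
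\begin{equation}\label{e:k}
 k_{s+t,x}=P^D_tk_{s,x}.
\end{equation}
Therefore $\langle k_{s,x},k_{t,y}\rangle$ depends on $s$ and $t$ only through $s+t$, and we may define
\begin{equation}\label{e:def}
 p_D(s+t,x,y):=\langle k_{s,x},k_{t,y}\rangle=P^D_tk_{s,x}(y).
\end{equation}
By \eqref{e:k}, $p_D(t,x,\cdot)=k_{t,x}$ almost everywhere. It remains to show that $(t,x)\mapsto k_{t,x}\in L^2(D)$ is locally H\"older continuous. By \eqref{e:k} and the spectral theorem, this map is locally Lipschitz in $t$, uniformly in $x$.

For the space variable we use
\[
 \|p(s,x,\cdot)-p(s,x',\cdot)\|_1\lesssim s^{-1/\alpha}|x-x'|,\qquad
 \P_x(\tau_D\le s)\lesssim s\,\delta_D(x)^{-\alpha}.
\]
The first bound holds because $q(s,\cdot)$ is symmetric and unimodal, and so has total variation $2q(s,0)$. The second follows from L\'evy's maximal inequality and \eqref{e:q}.

Let $\|f\|_2\le1$, $0<s\le t/2$ and $g:=P^D_{t-s}f$, extended by zero outside $D$. Then $\|g\|_\infty\lesssim t^{-d/(2\alpha)}$, and $P^D_tf(x)=P^D_sg(x)$ differs from $\E_x[g(X_s)]$ by at most $\|g\|_\infty\P_x(\tau_D\le s)$. Taking the supremum over $f$, we get
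\[
 \|k_{t,x}-k_{t,x'}\|_2\lesssim t^{-d/(2\alpha)}\Big(s^{-1/\alpha}|x-x'|+s\,\delta_D(x)^{-\alpha}+s\,\delta_D(x')^{-\alpha}\Big).
\]
For $x'$ close to $x$, the choice $s=|x-x'|^{\alpha/(1+\alpha)}$ gives the H\"older exponent $\alpha/(1+\alpha)$.
\end{proof}

By \eqref{e:def}, $p_D$ is symmetric in $x,y$ and satisfies the Chapman--Kolmogorov equation at every point. By continuity and the scaling property of $X$, we also have, at every point,
\begin{equation}\label{e:scale}
 0\le p_D\le p,\qquad p_D(t,x,y)=\theta^d\,p_{\theta D}(\theta^\alpha t,\theta x,\theta y)\quad\text{for }\theta>0 .
\end{equation}

\section{Test functions}\label{S:3}

We use Dynkin's formula in the following form.

\begin{lemma}\label{L:dynkin}
Let $U$ be open, $x\in U$ and $t,\lambda>0$. Let $f\ge0$ be bounded and continuous on $\R^d$ and $C^2$ in $U$, and let $g\ge0$ be Borel.
\begin{enumerate}
\item[\rm(a)] If $(\lambda-\sL)f\ge g$ in $U$, then $\int_0^te^{-\lambda s}P^U_sg(x)\,ds\le f(x)$.
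\item[\rm(b)] If $(\lambda+\sL)f\ge g$ in $U$ and $f=0$ on $U^c$, then $e^{\lambda t}P^U_tf(x)\ge f(x)+\int_0^te^{\lambda s}P^U_sg(x)\,ds$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V\ni x$ be open with compact closure in $U$. For $\mu\in\R$,
\[
 \E_x\big[e^{\mu(t\wedge\tau_V)}f(X_{t\wedge\tau_V})\big]=f(x)+\E_x\int_0^{t\wedge\tau_V}e^{\mu s}(\mu+\sL)f(X_s)\,ds .
\]
For $f\in C^2_b(\R^d)$ this is Dynkin's formula. It extends to our $f$ because the mollifications $f_\varepsilon$ converge to $f$ boundedly on $\R^d$ and in $C^2$ near $\overline V$, so that $\sL f_\varepsilon\to\sL f$ boundedly on $V$.

Take $\mu=-\lambda$ in (a) and $\mu=\lambda$ in (b), insert the assumed inequality, and let $V$ run through an exhaustion of $U$. By quasi-left-continuity, $\tau_V\uparrow\tau_U$ and $X_{t\wedge\tau_V}\to X_{t\wedge\tau_U}$ almost surely. In (a) the left side is non-negative, and in (b) it tends to $e^{\lambda t}P^U_tf(x)$.
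\end{proof}

The next lemma is classical (see \cite{BBC03, RS16}); we include the computation.

\begin{lemma}\label{L:power}
There is $c_*>0$ such that $\Delta^{\alpha/2}(r_+^{\beta})=0$ and $\Delta^{\alpha/2}(r_+^{3\beta/2})=c_*r^{-\beta/2}$ for $r>0$.
\end{lemma}

\begin{proof}
The integrals converge at infinity because $3\beta/2<\alpha$, and by scaling we may take $r=1$. In $\pv\int(u_+^\beta-1)|u-1|^{-1-\alpha}du$, the half-line $u<0$ contributes $-1/\alpha$. On $u>1+\varepsilon$ substitute $u\mapsto1/u$. Replacing the new endpoint $1/(1+\varepsilon)$ by $1-\varepsilon$ costs $O(\varepsilon^{2-\alpha})$, so the half-line $u>0$ contributes
\[
 \int_0^1\frac{(1-u^\beta)(u^{\beta-1}-1)}{(1-u)^{1+\alpha}}\,du=\Big[-\frac{(1-u^\beta)^2}{\alpha(1-u)^\alpha}\Big]_0^1=\frac1\alpha .
\]
This proves the first identity. The second follows from it, since $u_+^{3\beta/2}-1>\frac32(u_+^\beta-1)$ for $u\ne1$.
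\end{proof}

Fix functions $F_+$ and $F_-$ on $\R$, positive and $C^2$ on $(0,\infty)$, with
\[
 F_\pm(r)=r_+^\beta\pm r_+^{3\beta/2}\quad\text{for }r\le\tfrac14,\qquad F_\pm(r)=1\quad\text{for }r\ge\tfrac12 .
\]
For $r>0$ we have $F_\pm(r)\asymp1\wedge r^\beta$ and $|F_\pm'(r)|\lesssim r^{\beta-1}$. In particular, $F_\pm$ is bounded and $\beta$-H\"older continuous on $\R$. Define
\[
 \rho_\pm(x):=\pm(1-|x|),\qquad h_\pm:=F_\pm\circ\rho_\pm .
\]
Thus $h_+$ is positive exactly in the open unit ball, and $h_-$ exactly outside its closure.

\begin{lemma}\label{L:barrier}
For each $M\ge0$ and all sufficiently large $\lambda$, we have $(\lambda\pm\sL)h_\pm\ge M$ on $\{\rho_\pm>0\}$.
\end{lemma}

\begin{proof}
We drop the subscripts. On each set $\{\rho\ge\varepsilon\}$ with $\varepsilon>0$, the function $\sL h$ is bounded and $h$ is bounded away from zero. It therefore suffices to show that $\pm\sL h(x)\to\infty$ uniformly as $r:=\rho(x)\downarrow0$.

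Let $0<r\le1/8$ and $n:=x/|x|$, and let $\ell(z):=\pm(1-n\cdot z)$ be the linearization of $\rho$ at $x$. The function $F(u)-(u_+^\beta\pm u_+^{3\beta/2})$ vanishes for $u\le1/4$ and is $O(u^{3\beta/2})$ for $u>1/4$. Its fractional Laplacian is thus bounded on $(0,1/8]$. Since $1\le\sum_i|n^{(i)}|^\alpha\le d$, Lemma \ref{L:power} gives
\[
 \pm\sL(F\circ\ell)(x)=\pm\sum_{i=1}^d|n^{(i)}|^\alpha\,\Delta^{\alpha/2}F(r)\ge c_*r^{-\beta/2}-c .
\]
Next, $|z-x|^2\ge2|x|(|z|-n\cdot z)$ and $|x|\ge1/2$, so $|\rho(z)-\ell(z)|\le|z-x|^2$. Also, $\rho(z)$ and $\ell(z)$ are at least $r/2$ when $|z-x|\le r/2$. Hence, for $z=x+se_i$,
\[
 |h(z)-F(\ell(z))|\lesssim
 \begin{cases}
  r^{\beta-1}s^2,&|s|\le r/2,\\
  |s|^\alpha\wedge1,&|s|>r/2 .
 \end{cases}
\]
The $\nu$-integral of the right side is $O(r^{1-\beta}+\log(1/r))$. So $\pm\sL h(x)\ge c_*r^{-\beta/2}-c'\log(1/r)\to\infty$.
\end{proof}

Now set
\[
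 \omega(r):=(1+r^2)^{-(1+\alpha)/2},\qquad w(x):=\prod_{i=1}^d\omega(x^{(i)}).
\]
By \eqref{e:q},
\begin{equation}\label{e:pw}
 p(t,x,y)\asymp w(x-y)\quad\text{uniformly for $t$ in any given compact subset of }(0,\infty).
\end{equation}
Differentiation and the identity $q(1,\cdot)*q(1,\cdot)=q(2,\cdot)$ give, respectively,
\begin{equation}\label{e:omega}
 |\omega'|+|\omega''|\lesssim\omega,\qquad \omega*\omega\lesssim\omega .
\end{equation}
In particular $\log w$ is Lipschitz, so a bounded shift of the argument changes $w$ by a bounded factor.

\begin{lemma}\label{L:super}
For all sufficiently large $\lambda$ and all $y,z\in\R^d$, the functions $h:=h_-(\cdot-z)$ and $W:=w(\cdot-y)$ satisfy $(\lambda-\sL)(hW)\ge W$ outside $\overline{B(z,1)}$.
\end{lemma}

\begin{proof}
For $|x-z|>1$,
\[
 \sL(hW)(x)-W(x)\sL h(x)=\sum_{i=1}^d\pv\int_\R h(x+se_i)\big(W(x+se_i)-W(x)\big)\,\nu(ds).
\]
Recall that $h$ is bounded and $\beta$-H\"older continuous. By \eqref{e:omega}, for $|s|\le1$ the integrand equals
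\[
 s\,h(x)\,\partial_iW(x)+O(|s|^{1+\beta})\,W(x).
\]
The first term is odd in $s$, and the second is $\nu$-integrable because $1+\beta>\alpha$. For $|s|>1$ we have $\nu(ds)\lesssim\omega(s)\,ds$, and $\int W(x+se_i)\,\omega(s)\,ds\lesssim W(x)$ by \eqref{e:omega}. So the sum is at most $c_0W(x)$, with $c_0=c_0(d,\alpha)$, and
\[
 (\lambda-\sL)(hW)\ge W\cdot\big((\lambda-\sL)h-c_0\big).
\]
Apply Lemma \ref{L:barrier} with $M=c_0+1$.
\end{proof}

Finally, fix $\psi\in C^\infty(\R)$ with $0\le\psi\le1$, $\psi=1$ on $[-2,2]$ and $\psi=0$ outside $(-3,3)$. Put
\[
 \Psi_z(x):=\prod_{i=1}^d\psi\big(x^{(i)}-z^{(i)}\big).
\]

\begin{lemma}\label{L:bump}
For all sufficiently large $\lambda$, and all $z,z'\in\R^d$ that differ in at most one coordinate,
\[
 (\lambda+\sL)\Psi_z\gtrsim w(z-z')\,\Psi_{z'}\quad\text{on }\R^d .
\]
\end{lemma}

\begin{proof}
Wherever $\psi(r)=0$, we have $\Delta^{\alpha/2}\psi(r)=\int\psi(r+s)\,\nu(ds)\ge2c\,\omega(r)$ for some $c>0$. So the closed set $\{\Delta^{\alpha/2}\psi\le c\,\omega\}$ is a compact subset of $\{\psi>0\}$. Hence, for large $\lambda$,
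\[
 \chi:=(\lambda/d+\Delta^{\alpha/2})\psi\ge c\,\omega\quad\text{on }\R .
\]
We may assume that $z=0$ and $z'=ae_i$. Then
\[
 (\lambda+\sL)\Psi_0(x)=\sum_{k=1}^d\chi(x^{(k)})\prod_{j\ne k}\psi(x^{(j)})\ge c\,\omega(x^{(i)})\prod_{j\ne i}\psi(x^{(j)}).
\]
To conclude, note that $\omega(r)\gtrsim\omega(a)\,\psi(r-a)$ for all $r$, and that $\omega(a)=w(z-z')$.
\end{proof}

From now on we fix $\lambda=\lambda(d,\alpha)>0$ for which Lemma \ref{L:barrier} (with $M=0$), Lemma \ref{L:super} and Lemma \ref{L:bump} all hold.

\section{Dirichlet heat kernel estimates}\label{S:4}

We say that $D$ satisfies the \emph{ball condition with radius $L$} if for each $\xi\in\partial D$ there is a unit vector $n$ with $B(\xi+Ln,L)\subset D$ and $B(\xi-Ln,L)\subset D^c$. The condition passes to smaller radii. A $C^{1,1}$ open set with characteristics $(R,\Lambda)$ satisfies it with radius $R_0:=(R/2)\wedge\Lambda^{-1}$, because $|\phi(\tilde y)|\le\Lambda|\tilde y|^2/2$.

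Theorem \ref{T:main} is trivial for $D=\R^d$, so we assume $D\ne\R^d$. Suppose that the ball condition holds with radius $L$. If $\xi$ is a boundary point nearest to $x\in D$, then $B(x,\delta_D(x))$ is tangent to the exterior ball at $\xi$, and so $x=\xi+\delta_D(x)n$. Consequently, for every $x\in D$ and $0<r\le L$:
\begin{enumerate}
\item[(B1)] there is a ball $B(z,r)\subset D$ with $r-|x-z|=r\wedge\delta_D(x)$;
\item[(B2)] there is a closed ball $\overline{B(z,r)}\subset D^c$ with $|x-z|-r=\delta_D(x)$.
\end{enumerate}
In (B1) take $z=x$ if $\delta_D(x)\ge r$, and $z=\xi+rn$ otherwise. In (B2) take $z=\xi-rn$.

We first prove the estimates at a fixed time, in terms of $w$ and
\[
 m_D(x):=1\wedge\delta_D(x)^\beta .
\]

\subsection{Upper bound estimates}

\begin{prop}\label{P:upper}
Suppose that $D$ satisfies the ball condition with radius $1$, and let $t>0$. Then, with a constant depending only on $d,\alpha,t$,
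\[
 p_D(t,x,y)\lesssim m_D(x)\,m_D(y)\,w(x-y),\qquad x,y\in D .
\]
\end{prop}

\begin{proof}
Let $W:=w(\cdot-y)$. For $0<s\le t/2$, we have $p_D(t-s,\cdot,y)\lesssim W$ by \eqref{e:scale} and \eqref{e:pw}. The Chapman--Kolmogorov equation then gives $p_D(t,x,y)\lesssim P^D_sW(x)$.

Take $z$ from (B2) with $r=1$. Integrating in $s$, and using Lemma \ref{L:dynkin}(a) in $D$ with the function of Lemma \ref{L:super}, we get
\[
 p_D(t,x,y)\lesssim\int_0^{t/2}e^{-\lambda s}P^D_sW(x)\,ds\le h_-(x-z)\,W(x)\lesssim m_D(x)\,w(x-y).
\]
Now use this bound at time $t/2$, together with symmetry and \eqref{e:omega}:
\begin{align*}
 p_D(t,x,y)&=\int_Dp_D(t/2,x,u)\,p_D(t/2,y,u)\,du\\
 &\lesssim m_D(x)\,m_D(y)\,(w*w)(x-y)\lesssim m_D(x)\,m_D(y)\,w(x-y).\qedhere
\end{align*}
\end{proof}

\subsection{Lower bound estimates}

We need one bound near the diagonal and far from the boundary. By independence of the coordinates, it reduces to dimension one.

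\begin{lemma}\label{L:near}
There is $K=K(\alpha)>3$ such that, whenever $Q(z,K)\subset D$,
\[
 p_D(1,u,v)\gtrsim\Psi_z(u)\,\Psi_z(v),\qquad u,v\in D .
\]
\end{lemma}

\begin{proof}
We may assume that $z=0$. Let $\sigma$ be the exit time of $Y$ from $(-K,K)$. For $|a|<3$ and Borel $A\subset(-3,3)$, the strong Markov property and \eqref{e:q} give
\[
 \P_a(Y_1\in A,\ \sigma>1)=\int_A\Big(q(1,b-a)-\E_a\big[q(1-\sigma,b-Y_\sigma);\,\sigma<1\big]\Big)db
 \ge\Big(c_1-\frac{c_2}{(K-3)^{1+\alpha}}\Big)|A| .
\]
Choose $K$ so that the last bracket is at least $c_1/2$. The law of $X_1$ on the event $\{\tau_{Q(0,K)}>1\}$ is a product of $d$ such measures, and $\tau_D\ge\tau_{Q(0,K)}$. So for $u\in Q(0,3)$ we have $p_D(1,u,\cdot)\ge(c_1/2)^d$ almost everywhere on $Q(0,3)$, and hence everywhere there by continuity. Finally, $\Psi_0\le\mathbf 1_{Q(0,3)}$.
\end{proof}

\begin{prop}\label{P:lower}
Suppose that $D$ satisfies $\Hg$ and the ball condition with radius $L:=2d^{3/2}K/\gamma$, and let $t>1$. Then, with a constant depending only on $d,\alpha,\gamma,t$,
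\[
 p_D(t,x,y)\gtrsim m_D(x)\,m_D(y)\,w(x-y),\qquad x,y\in D .
\]
\end{prop}

\begin{proof}
\textbf{Step 1.} We move each $x\in D$ away from the boundary by changing one coordinate. By (B1), $x$ lies in a ball $B(o,L)\subset D$. Choose $i$ maximizing $|x^{(i)}-o^{(i)}|$, and let $x^*$ be $x$ with its $i$th coordinate replaced by $o^{(i)}$. Then $|x^*-o|\le(1-\frac1d)^{1/2}L\le L-\frac L{2d}$. Hence
\begin{equation}\label{e:star}
 |x-x^*|\le L,\qquad \delta_D(x^*)\ge\frac{L}{2d}=\frac{\sqrt d\,K}{\gamma}.
\end{equation}
We fix one such map $x\mapsto x^*$ on $D$.

\smallskip
\textbf{Step 2.} Write $S_s:=e^{\lambda s}P^D_s$. We claim that
\begin{equation}\label{e:key}
 S_s\Psi_{y^*}(x)\gtrsim s^{d+1}\,m_D(x)\,w(x-y),\qquad s>0,\ x,y\in D .
\end{equation}
In this step the constants depend only on $d,\alpha,\gamma$.

Take $B=B(z,1)\subset D$ from (B1) for the point $x$, and let $h:=h_+(\cdot-z)$. Then $h(x)\asymp m_D(x)$. Lemma \ref{L:barrier} and Lemma \ref{L:dynkin}(b) give $e^{\lambda s}P^B_sh\ge h$ in $B$. Since $\tau_D\ge\tau_B$ and $h$ vanishes outside $B$, it follows that $S_sh\ge h$ in $D$.

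By \eqref{e:star} and $\Hg$, there are points $x^*=z_0,z_1,\dots,z_d=y^*$, obtained by replacing each coordinate once, with $Q(z_k,K)\subset B(z_k,\sqrt d\,K)\subset D$ for all $k$. In particular, each $\Psi_{z_k}$ vanishes outside $D$. Also $h\lesssim\Psi_x$, because $B\subset Q(x,2)$. Lemma \ref{L:bump} therefore yields
\[
 (\lambda+\sL)\Psi_{z_0}\gtrsim w(x^*-x)\,\Psi_x\gtrsim h,\qquad
 (\lambda+\sL)\Psi_{z_k}\gtrsim w(z_k-z_{k-1})\,\Psi_{z_{k-1}}\quad(1\le k\le d).
\]
By Lemma \ref{L:dynkin}(b), we have in $D$
\[
 S_s\Psi_{z_0}\gtrsim\int_0^sS_uh\,du\ge s\,h,\qquad
 S_s\Psi_{z_k}\gtrsim w(z_k-z_{k-1})\int_0^sS_u\Psi_{z_{k-1}}\,du .
\]
Induction on $k$ gives
\[
 S_s\Psi_{y^*}\gtrsim s^{d+1}\,h\prod_{k=1}^dw(z_k-z_{k-1})=s^{d+1}\,h\,w(x^*-y^*).
\]
The equality holds because each coordinate is replaced once and $\omega(0)=1$. By \eqref{e:star}, $w(x^*-y^*)\asymp w(x-y)$. Evaluating at $x$ proves \eqref{e:key}.

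\smallskip
\textbf{Step 3.} Let $s:=(t-1)/2$. We apply Lemma \ref{L:near} at the point $y^*$, and then \eqref{e:key} to the pairs $(x,y)$ and $(y,y)$:
\begin{align*}
 p_D(t,x,y)&=\int_D\int_Dp_D(s,x,u)\,p_D(1,u,v)\,p_D(s,y,v)\,du\,dv\\
 &\gtrsim P^D_s\Psi_{y^*}(x)\;P^D_s\Psi_{y^*}(y)\gtrsim m_D(x)\,w(x-y)\,m_D(y).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

\begin{proof}[Proof of {\rm(i)} and {\rm(ii)}]
Take $L=1$ for (i), and $L=2d^{3/2}K/\gamma$ for (ii). Put $t_0:=2\vee\big(T(L/R_0)^\alpha\big)$. Given $t\in(0,T]$, let $\theta:=(t_0/t)^{1/\alpha}$. Then $\theta R_0\ge L$, so $\theta D$ satisfies the ball condition with radius $L$. Condition $\Hg$ is invariant under dilations. By \eqref{e:scale} and \eqref{e:pw},
\begin{gather*}
 p_D(t,x,y)=\theta^d\,p_{\theta D}(t_0,\theta x,\theta y),\qquad
 p(t,x,y)=\theta^d\,p(t_0,\theta x,\theta y)\asymp\theta^d\,w(\theta x-\theta y),\\
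 m_{\theta D}(\theta x)=1\wedge\frac{\sqrt{t_0}\,\delta_D(x)^{\alpha/2}}{\sqrt t}\asymp1\wedge\frac{\delta_D(x)^{\alpha/2}}{\sqrt t},
\end{gather*}
with constants depending only on $d,\alpha,t_0$. Thus (i) and (ii) are Propositions \ref{P:upper} and \ref{P:lower} for the set $\theta D$ at time $t_0$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Let $\kappa:=\operatorname{diam}D$, $g:=\delta_D^{\beta}$ and $\lambda_1:=\lambda_1(D)$. Here the constants in $\asymp$ depend on $d,\alpha,R,\Lambda,\gamma,T,\kappa$. Since $D$ is bounded and contains a ball of radius $R_0$, we have $\|g\|_2\asymp1$. Parts (i) and (ii) give
\begin{equation}\label{e:rank}
 p_D(T,x,y)\asymp g(x)\,g(y),\qquad x,y\in D .
\end{equation}
Hence the operator norm on $L^2(D)$ satisfies
\begin{equation}\label{e:norm}
 e^{-\lambda_1T}=\|P^D_T\|\asymp\|g\|_2^2\asymp1 .
\end{equation}
The case $T=1$ gives the upper bound for $\lambda_1$. For the lower bound, note that
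\[
 e^{-\lambda_1s}=\|P^D_s\|\le|D|\sup_{x,y}p(s,x,y)\le c(d,\alpha)\,\kappa^ds^{-d/\alpha},\qquad s>0,
\]
and choose $s=s(d,\alpha,\kappa)$ so that the right side equals $1/2$.

The operator $P^D_T$ is compact and non-negative definite, so $\langle P^D_T\varphi,\varphi\rangle$ attains its maximum $e^{-\lambda_1T}$ on the unit sphere of $L^2(D)$. Its kernel is non-negative, so after replacing $\varphi$ by $|\varphi|$ we have a maximizer $\varphi\ge0$. By the spectral theorem, $P^D_s\varphi=e^{-\lambda_1s}\varphi$ for all $s>0$. The left side is continuous by Section \ref{S:2}, so we may choose $\varphi$ continuous, and then the identity holds at every point of $D$.

Taking $s=T$ and using \eqref{e:rank} and \eqref{e:norm}, we find $\varphi\asymp\langle g,\varphi\rangle\,g$. Taking $L^2$ norms shows that $\langle g,\varphi\rangle\asymp1$, so $\varphi\asymp g$. Now \eqref{e:rank} reads $p_D(T,\cdot,y)\asymp g(y)\,\varphi$. For $t\ge T$, apply $P^D_{t-T}$ to both sides and use \eqref{e:norm} once more:
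\[
 p_D(t,x,y)\asymp e^{-\lambda_1(t-T)}\varphi(x)\,g(y)\asymp e^{-\lambda_1t}\,\delta_D(x)^{\alpha/2}\,\delta_D(y)^{\alpha/2}.\qedhere
\]
\end{proof}

\end{document}
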